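\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\uz}{\underline{z}}
\newcommand{\uv}{\underline{v}}
\newcommand{\uw}{\underline{w}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\EUF}{\mathcal{EUF}}
\newcommand{\apart}{\mathrel{\#}}
\newcommand{\Int}{\mathsf{Int}}
\newcommand{\restate}[2]{\medskip\noindent\textbf{#1} \emph{#2}}

\title{Modularity of Quantifier-Free Interpolation\\
by Induction on Local Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Verification tools need quantifier-free interpolants for unions of theories,
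preferably computed by the procedures that exist for the single theories.
Bruttomesso, Ghilardi, and Ranise proved that strong sub-amalgamation is the
necessary and sufficient condition for such modularity, showed it equivalent
to equality interpolation, and gave a combination algorithm. We give a simpler
proof of these three results. The interpolant is defined by one explicit
formula, by recursion on the number of variables that may not occur in it,
while the two formulae being interpolated stay fixed. The model-theoretic
results follow from this recursion and two short compactness arguments.
\end{abstract}

\tableofcontents

\section{Introduction}

Interpolation-based model checkers work with formulae that mix arithmetic,
data structures, and uninterpreted symbols (see~\cite{Rum} for a survey).
Interpolation procedures, on the other hand, are usually designed for one
theory at a time. One therefore wants to know when a union of theories has
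quantifier-free interpolants, and how to assemble them from those of the
components.

For disjoint signatures, the answer is due to Bruttomesso, Ghilardi, and
Ranise \cite{BGR12,BGR14}, and it has three parts. (\emph{a})~\emph{Strong
sub-amalgamation} passes from stably infinite theories to their union and
implies quantifier-free interpolation; it is also necessary, already for
combinations with the theory $\EUF$ of uninterpreted symbols. (\emph{b})~It
is equivalent to a syntactic condition, \emph{equality interpolation}.
(\emph{c})~Interpolants for the union can be computed from the procedures of
the components, whether or not these are convex. In~\cite{BGR12}, parts
(\emph{a}) and (\emph{b}) take a series of separate model constructions.
Part (\emph{c}) is proved independently, with a non-deterministic procedure
that rewrites the input and a calculus of sixteen `metarules' that recovers
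the interpolant.

We obtain all three parts from one induction. Suppose that $A\wedge B$ is
unsatisfiable and that the variable $u$ occurs in $A$ only. \emph{Leave $A$
and $B$ as they are, and allow $u$ to occur in the interpolant.} This problem
has one forbidden variable less, so by induction it has a solution $I_u$. Now
let $t$ be any term over the shared variables. Since $B$ does not mention
$u$, it refutes $I_u[t/u]$; and $A$ implies $I_u[t/u]$ whenever $u=t$. This
disposes of every case in which a local variable equals a shared term. The
remaining case is handled by the component theories, using equality
interpolation. The induction proves (\emph{c}), and it also closes a cycle of
implications that gives (\emph{a}) and (\emph{b}).

Section~\ref{sec:amalg} states (\emph{a}) and (\emph{b}), and
Section~\ref{sec:algo} presents the induction and the algorithm. Complete
proofs are collected in Appendix~\ref{app:proofs}. They assume only the
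compactness and L\"owenheim--Skolem theorems.

\section{Formal Preliminaries}

We work in first-order logic with equality~\cite{CK}. The axioms of a theory
are arbitrary sentences, but otherwise \emph{formula} means
\emph{quantifier-free formula}, including $\top$ and $\bot$. We write
$E(\ux,\uy)$ for an expression whose variables are among $\ux,\uy$; they need
not all occur. Differently named tuples of variables are disjoint,
juxtaposition denotes concatenation, and $E[t/u]$ is the result of
substituting $t$ for $u$. For tuples of terms $\uv,\uw$,
\[
 \uv\cap\uw\neq\emptyset \quad\text{stands for}\quad
 \bigvee_{s\in\uv,\;t\in\uw} s=t ,
\]
and $\uv\apart\uw$ stands for its negation. Empty disjunctions are $\bot$ and
empty conjunctions are $\top$.

\smallskip\noindent\textbf{Theories and interpolants.}
We write $A\vdash_T B$ if $A\to B$ holds in all models of $T$ under all
assignments, and we omit $T$ when it is clear. An \emph{interpolant of $A,B$
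over $\ux$} is a formula $I(\ux)$ with $A\vdash_T I$ and $B\vdash_T\neg I$.
The theory $T$ has \emph{quantifier-free interpolation} iff, whenever
$A\wedge B$ is $T$-unsatisfiable, $A,B$ have an interpolant over their common
variables. It is \emph{stably infinite} iff each $T$-satisfiable formula is
satisfiable in an infinite model of $T$. The problem $SMT(T)$ asks whether a
given formula is $T$-satisfiable. The theory $\EUF(\Omega)$ has signature
$\Omega$ and no axioms.

\smallskip\noindent\textbf{Structures and embeddings.}
The support of $\cM$ is $|\cM|$. Models are non-empty, but a substructure may
be empty if the signature has no constants. Embeddings preserve the truth
values of formulae.\footnote{We use a single sort for readability. The proofs
carry over to theories over a common set of sorts: keep only well-sorted
equalities, require stable infiniteness in all sorts, and let $\Omega$ in
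Theorem~\ref{thm:equiv}(iv) consist of one unary predicate per sort.}

\section{Strong amalgamation, equality interpolation, and modularity}
\label{sec:amalg}

The two definitions below are those of~\cite{BGR12}.

\begin{definition}
A theory $T$ has the \emph{strong sub-amalgamation property} iff any two
models $\cM_1,\cM_2$ of $T$ with a common substructure $\cM_0$ have a
\emph{strong amalgam}. This is a model $\cM$ of $T$ with embeddings
$\mu_i:\cM_i\to\cM$ that agree on $|\cM_0|$ and are such that
$\mu_1(m_1)=\mu_2(m_2)$ implies $m_1=m_2\in|\cM_0|$.
\end{definition}

\begin{definition}\label{def:ei}
A theory $T$ is \emph{equality interpolating} iff it has quantifier-free
interpolation and, whenever
\begin{equation}\label{eq:ei}
 A(\ux,\uy,\uy')\wedge B(\ux,\uz,\uz')\vdash_T \uy\cap\uz\neq\emptyset ,
\end{equation}
there is a tuple of terms $\uv(\ux)$ with
$A\wedge B\vdash_T \uy\,\uz\cap\uv\neq\emptyset$.
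\end{definition}

\noindent\textbf{Example.} $\EUF(\Omega)$ has the strong sub-amalgamation
property. Rename elements so that $|\cM_1|\cap|\cM_2|=|\cM_0|$, take the
union of the two structures, and interpret the symbols arbitrarily on tuples
that lie in neither. It is also stably infinite, since elements can be added
to any structure in the same way.

\begin{theorem}\label{thm:equiv}
For a theory $T$ with signature $\Sigma$, the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $T$ has the strong sub-amalgamation property;
\item $T$ is equality interpolating;
\item $T\cup\EUF(\Omega)$ has quantifier-free interpolation for every
  $\Omega$ disjoint from $\Sigma$;
\item $T\cup\EUF(\Omega)$ has quantifier-free interpolation for some $\Omega$
  that is disjoint from $\Sigma$, contains a unary predicate, and has
  constants only if $\Sigma$ does.\footnote{The proviso on constants is
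  vacuous under the convention, offered in~\cite{BGR12}, that every signature
  has a constant. Without that convention it is needed. If $T$ says that
  there is exactly one element, then $T$ and $T\cup\EUF(\{P,c\})$ have
  quantifier-free interpolation, but two models of $T$ have no strong amalgam
  over the empty substructure.}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:modular}
Let $T_1,\dots,T_k$ be stably infinite theories with pairwise disjoint
signatures. If each has the strong sub-amalgamation property, then so does
$T_1\cup\dots\cup T_k$, and this union has quantifier-free interpolation.
\end{theorem}

These are Theorems~3.3, 3.5, 4.2 and Corollary~3.4 of~\cite{BGR12}. We prove
only two implications by reasoning about amalgams.

\begin{proposition}\label{prop:forth}
In Theorem~\ref{thm:equiv}, {\rm (i)} implies {\rm (ii)}.
\end{proposition}

\begin{proposition}\label{prop:back}
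In Theorem~\ref{thm:equiv}, {\rm (iv)} implies {\rm (i)}.
\end{proposition}

The rest comes from the algorithm of the next section. Applied to $T$ and
$\EUF(\Omega)$, it shows that (ii) implies (iii). Applied to $T_1,\dots,T_k$
and one free unary predicate, it shows that $T_1\cup\dots\cup T_k$
satisfies~(iv).

\section{An interpolation algorithm for combinations of theories}
\label{sec:algo}

Throughout this section, $T=T_1\cup\dots\cup T_k$, where the $T_i$ are
equality interpolating theories with pairwise disjoint signatures $\Sigma_i$,
and one of the following holds:
\begin{enumerate}[(H1)]
\item all the $T_i$ are stably infinite;
\item $k=2$ and $T_2=\EUF(\Sigma_2)$.
\end{enumerate}

A \emph{definition} is an atom $u=f(u_1,\dots,u_n)$, where $n\geq0$ and
$u,u_1,\dots,u_n$ are variables. A formula is \emph{flat} iff it is a
conjunction of definitions and of a formula without function symbols or
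constants. To \emph{flatten} a formula, name its non-variable subterms by
fresh variables, innermost first, and conjoin their definitions. The original
formula is equivalent to the result with the fresh variables existentially
quantified. We flatten the two inputs with disjoint sets of fresh variables.
This preserves their joint unsatisfiability, their common variables, and
their interpolants over those variables.

So let $A(\ux,\uy)$ and $B(\ux,\uz)$ be flat, with $A\wedge B$
$T$-unsatisfiable.

\subsection{Separators}

We first ask for less than an interpolant: a formula that behaves like one as
long as the local variables avoid finitely many shared terms.

\begin{definition}
A \emph{separator of $A,B$ over $\ux$} is a formula $\theta(\ux)$ together
with a tuple of terms $\uv(\ux)$ such that
\[
 A\wedge(\uy\apart\uv)\vdash_T\theta
 \qquad\text{and}\qquad
 B\wedge(\uz\apart\uv)\vdash_T\neg\theta .
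\]
\end{definition}

A \emph{case of $A$} is a conjunction of literals that assigns one truth
value to each atom of $A$ and to each equality between two variables from
$\ux\,\uy$, and makes $A$ propositionally true. Thus $A$ is equivalent to the
disjunction of its finitely many cases, and definitions occur only positively
in them. Cases of $B$ are defined likewise, using $\ux\,\uz$. For a case
$\alpha$, let $\alpha_i$ be the conjunction of its $\Sigma_i$-literals;
equalities and inequalities between variables belong to every $\alpha_i$. The
next lemma is the usual Nelson--Oppen argument~\cite{NO79,TH96}.

\begin{lemma}\label{lem:no}
If $\alpha$ is a case of $A$ and $\beta$ is a case of $B$, then
$\alpha_i\wedge\beta_i\wedge(\uy\apart\uz)$ is $T_i$-unsatisfiable for
some~$i$.
\end{lemma}

For each such pair $\alpha,\beta$, do the following.
\begin{enumerate}
\item Pick $i$ as in Lemma~\ref{lem:no}, so that
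  $\alpha_i\wedge\beta_i\vdash_{T_i}\uy\cap\uz\neq\emptyset$.
\item By equality interpolation in $T_i$, find terms $\uv_{\alpha\beta}(\ux)$
  with $\alpha_i\wedge\beta_i\vdash_{T_i}
  \uy\,\uz\cap\uv_{\alpha\beta}\neq\emptyset$.
\item Then $\alpha_i\wedge(\uy\apart\uv_{\alpha\beta})$ and
  $\beta_i\wedge(\uz\apart\uv_{\alpha\beta})$ are jointly
  $T_i$-unsatisfiable. Find a $T_i$-interpolant $\theta_{\alpha\beta}(\ux)$
  for them.
\end{enumerate}

\begin{lemma}\label{lem:sep}
The formula $\theta:=\bigvee_\alpha\bigwedge_\beta\theta_{\alpha\beta}$ and
the concatenation $\uv$ of all the $\uv_{\alpha\beta}$ form a separator of
$A,B$ over $\ux$.
\end{lemma}

\subsection{From separators to interpolants}

The following lemma is the heart of the proof. It holds for any theory and
does not use flatness.

\begin{lemma}\label{lem:step}
Let $\theta,\uv$ be a separator of $A,B$ over $\ux$. For each variable $u$
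in $\uy\,\uz$, let $I_u$ be an interpolant of the same $A,B$ over $\ux\,u$.
Then
\begin{equation}\label{eq:main}
 I \;:=\; \bigvee_{u\in\uy,\;t\in\uv} I_u[t/u]
 \;\vee\;
 \Bigl(\theta\wedge\bigwedge_{u\in\uz,\;t\in\uv} I_u[t/u]\Bigr)
\end{equation}
is an interpolant of $A,B$ over $\ux$.
\end{lemma}

\noindent\textbf{Example.} Combine linear integer arithmetic, including
division by constants, with a free predicate $P$. Following~\cite{BKRW}, let
$A$ be $x=y+y\wedge P(y)$ and let $B$ be $x=z+z\wedge\neg P(z)$. Write $h$
for the term $x\mathbin{\mathrm{div}}2$. Since $A\vdash y=h$, the pair
$\bot,h$ is a separator over $x$. For $I_y$ we can take $A$ itself.
Then~\eqref{eq:main} simplifies to $x=h+h\wedge P(h)$.

\medskip
We can now define the algorithm. The flat formulae $A,B$ are fixed, and the
argument $\ux$ is any set of their variables that includes the common ones.

\begin{quote}
$\Int(\ux)$: Let $\uy$ and $\uz$ be the variables of $A$ and of $B$,
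respectively, that are not in $\ux$. Compute the separator $\theta,\uv$ of
Lemma~\ref{lem:sep}. Put $I_u:=\Int(\ux\,u)$ for each $u$ in $\uy\,\uz$.
Return~\eqref{eq:main}.
\end{quote}

\noindent If $\uy\,\uz$ is empty, there are no recursive calls and the result
is $\theta$. To run $\Int$ on an unsatisfiable pair of formulae, flatten them
and start with their common variables.

Like~\cite{BGR12}, in the effective statement we assume that each $T_i$ comes
with algorithms for interpolants and for the terms of
Definition~\ref{def:ei}. When $SMT(T_i)$ is decidable, both can always be
obtained by enumeration.

\begin{theorem}\label{thm:algo}
$T$ has quantifier-free interpolation. If every $SMT(T_i)$ is decidable, then
$\Int$ is a quantifier-free interpolation algorithm for $T$, which accesses
the $T_i$ only through their satisfiability, term, and interpolation
algorithms.
\end{theorem}

\subsection{A comparison with the proofs in~\cite{BGR12}}

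For $k=2$ and (H1), Theorem~\ref{thm:algo} has the hypotheses, the
subroutines, and the guarantee of Theorem~5.2 in~\cite{BGR12}, with $\Int$ in
place of their procedure $\mathsf{CI}$. Steps 2 and~3 above are taken from
the rule \textbf{Share} of $\mathsf{CI}$. The difference lies in what happens
next. $\mathsf{CI}$ branches on the equalities $u=t$, inserts $\theta$ or a
definition of a new shared constant into the pair, renames $u$, and guesses
truth values for the atoms so created. Its proof has to show that the
resulting tree is finite, that its leaves are closed, and that each change to
the pair is a sequence of metarules through which an interpolant can be
carried back. In $\Int$ the pair never changes, and Lemma~\ref{lem:step}
replaces all of this.

On the semantic side, \cite{BGR12} has separate arguments for the transfer of
strong sub-amalgamation to unions, for the combination with $\EUF$, and for
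the implication (ii)$\Rightarrow$(i). Here all three follow from
Theorem~\ref{thm:algo} and Propositions~\ref{prop:forth} and~\ref{prop:back}.
The simultaneous construction of two maximal consistent sets
\cite[Lemma~B.1]{BGR12} is not needed either.

Keeping the pair fixed has a further benefit: the recursive calls depend on
$u$ but not on $t$. Suppose that the flat formulae have $n$ variables and $m$
atoms in total, and that each $\Int(\ux)$ is computed only once. There are at
most $2^n\cdot2^{m+n(n-1)}=2^{m+n^2}$ triples $\ux,\alpha,\beta$. Each costs
at most $k$ satisfiability tests, one call for terms, and one call for an
interpolant, all on conjunctions of literals. This bound on the number of
calls does not depend on what the components return. We make no claim that
$\Int$ is efficient in practice.

\section{Conclusion and Related Work}

The modularity theorem, its converse, the syntactic characterization, and a
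combination algorithm all follow from formula~\eqref{eq:main}, the
Nelson--Oppen argument, and two applications of compactness. The results
themselves belong to~\cite{BGR12,BGR14}. Our contribution is the recursion on
the set of permitted variables for a fixed pair, and the derivation of the
model-theoretic statements from it.

Equality interpolation and its use in a combination method go back to Yorsh
and Musuvathi~\cite{YM05}. The link between amalgamation and quantifier-free
interpolation is due to Bacsich~\cite{Bac75}; our proof of
Proposition~\ref{prop:forth} is the standard compactness argument for it,
with a set of inequalities added. The predicate that keeps two models apart
in Proposition~\ref{prop:back} and the amalgam for $\EUF$ come
from~\cite{BGR12}. Merging the interpolants of cases by
$\bigvee\bigwedge$ is standard. Substituting a shared term for an auxiliary
symbol of an interpolant is also familiar: it appears in the term sharing
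technique of~\cite{BGR12} and in the treatment of mixed literals by Christ,
Hoenicke, and Nutz~\cite{CHN13}. Calvanese et al.~\cite{CGGMR22} turn
implicitly defined variables into terms in order to combine uniform
interpolants for convex theories.

Strong amalgamation of a union can also be proved directly, by placing
amalgams of the reducts on a common support (see
\cite[Section~8]{Lip21}). That argument is short, but it gives neither the
syntactic characterization nor a way to reuse the component algorithms.
Unions over non-disjoint signatures, which we have not considered, are
studied in~\cite{GG18,Lip22}.

\appendix
\section{Proofs}\label{app:proofs}

The first two subsections are independent of each other, and the third puts
them together.

\subsection{Proofs of the propositions in Section~\ref{sec:amalg}}

\restate{Proposition~\ref{prop:forth}}{A theory $T$ with the strong
sub-amalgamation property is equality interpolating.}

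\begin{proof}
Assume~\eqref{eq:ei}, and let $\Theta$ be the set of formulae $\theta(\ux)$
with $B\vdash\neg\theta$. We claim that
\[
 \{A\}\;\cup\;\{\neg\theta\mid\theta\in\Theta\}\;\cup\;
 \{u\neq t\mid u\in\uy,\ t(\ux)\text{ a term}\}
\]
is $T$-unsatisfiable. Suppose that it holds in a model $\cM_1$ under some
assignment, and let $\Delta$ be the set of formulae in $\ux$ that are true
there. No finite conjunction from $\Delta$ belongs to $\Theta$, so by
compactness $\Delta\cup\{B\}$ is satisfied in a model $\cM_2$ of $T$. The
values of $\ux$ in $\cM_1$ and in $\cM_2$ satisfy the same formulae. Hence we
may identify them, along with the substructures they generate. The values of
$\uy$ lie outside this common substructure, so a strong amalgam over it
satisfies $A\wedge B\wedge(\uy\apart\uz)$. This contradicts~\eqref{eq:ei}.

The set $\Theta$ is closed under finite disjunctions. By the claim and
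compactness, there are therefore $\theta\in\Theta$ and $\uv(\ux)$ with
\[
 A\vdash\theta\vee(\uy\cap\uv\neq\emptyset).
\]
As $B\vdash\neg\theta$, the terms $\uv$ are as required in
Definition~\ref{def:ei}. When $\uy$ is empty, \eqref{eq:ei} just says that
$A\wedge B$ is $T$-unsatisfiable, and $\theta$ is an interpolant over $\ux$.
So $T$ also has quantifier-free interpolation.
\end{proof}

\restate{Proposition~\ref{prop:back}}{If $T\cup\EUF(\Omega)$ has
quantifier-free interpolation, with $\Omega$ as in
Theorem~\ref{thm:equiv}(iv), then $T$ has the strong sub-amalgamation
property.}

\begin{proof}
Let $\cM_1,\cM_2$ be models of $T$ with a common substructure $\cM_0$,
renamed so that $|\cM_1|\cap|\cM_2|=|\cM_0|$. Interpret a unary predicate
$P\in\Omega$ as $|\cM_1|\setminus|\cM_0|$ in $\cM_1$ and as the empty set in
$\cM_2$. In both, interpret the other predicates of $\Omega$ as false, its
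functions as first projections, and its constants as one fixed element of
$\cM_0$. Then $\cM_0$ expands to a common substructure.

Use the elements as variables, and let $\Delta_i$ be the set of literals true
in the expanded $\cM_i$. If $\Delta_1\cup\Delta_2$ were unsatisfiable modulo
$T\cup\EUF(\Omega)$, compactness and interpolation would give a formula over
$|\cM_0|$ that is true in $\cM_1$ and false in $\cM_2$, which is impossible.
So it is satisfied in some model $\cM$, and the assignment restricts to
embeddings $\mu_i:\cM_i\to\cM$ that agree on $|\cM_0|$. If
$\mu_1(m_1)=\mu_2(m_2)$, then $P$ is false of $m_2$, hence of $m_1$. Thus
$m_1\in|\cM_0|$, so $\mu_2(m_1)=\mu_2(m_2)$ and $m_1=m_2$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:algo}}

\restate{Lemma~\ref{lem:no}}{For all cases $\alpha,\beta$, some
$\alpha_i\wedge\beta_i\wedge(\uy\apart\uz)$ is $T_i$-unsatisfiable.}

\begin{proof}
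Suppose that each of these formulae is satisfied in a model $\cM_i$ of $T_i$.
They all decide every equality between variables from $\ux\,\uy\,\uz$, and in
the same way. After renaming elements, each variable therefore has the same
value in all the $\cM_i$. Let $V$ be the finite set of these values. It
suffices to satisfy $\alpha\wedge\beta$ in a model of $T$, since this
contradicts the unsatisfiability of $A\wedge B$.

Under (H1), choose the $\cM_i$ infinite and, by L\"owenheim--Skolem, of equal
cardinality. Rename the elements outside $V$ so that the supports coincide,
and interpret each $\Sigma_i$ as in $\cM_i$.

Under (H2), expand $\cM_1$ as follows. On tuples from $V$, give each
$\Sigma_2$-predicate its value in $\cM_2$, and do the same for each
$\Sigma_2$-function or constant whenever that value lies in $V$. Choose all
other values arbitrarily. Then $\alpha_2\wedge\beta_2$ still holds, because
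each of its literals is a definition or has only variables as arguments.
\end{proof}

\restate{Lemma~\ref{lem:sep}}{The formula
$\theta=\bigvee_\alpha\bigwedge_\beta\theta_{\alpha\beta}$ and the tuple
$\uv$ form a separator.}

\begin{proof}
If $A\wedge(\uy\apart\uv)$ holds in a model of $T$, then some case $\alpha$
holds. By step~3, $\theta_{\alpha\beta}$ is true for every $\beta$, so
$\theta$ is true. If $B\wedge(\uz\apart\uv)$ holds, then some case $\beta$
holds. By step~3, $\theta_{\alpha\beta}$ is false for every $\alpha$, so
$\theta$ is false.
\end{proof}

\restate{Lemma~\ref{lem:step}}{The formula $I$ in~\eqref{eq:main} is an
interpolant of $A,B$ over $\ux$.}

\begin{proof}
Only variables from $\ux$ occur in $I$. For every $u$ we have $A\vdash I_u$
and $B\vdash\neg I_u$. The variables $\uz$ do not occur in $A$, and the
variables $\uy$ do not occur in $B$, so substitution gives, for all
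$t\in\uv$,
\begin{equation}\label{eq:subst}
 A\vdash I_u[t/u]\quad(u\in\uz),
 \qquad\qquad
 B\vdash\neg I_u[t/u]\quad(u\in\uy).
\end{equation}

Suppose that $A$ holds. If $u=t$ for some $u\in\uy$ and $t\in\uv$, then the
disjunct $I_u[t/u]$ is true, because $I_u$ is. Otherwise $\theta$ is true,
and so is the last disjunct of $I$, by~\eqref{eq:subst}.

Suppose that $B$ holds. By~\eqref{eq:subst}, all disjuncts before the last
are false. If $u=t$ for some $u\in\uz$ and $t\in\uv$, then the conjunct
$I_u[t/u]$ of the last disjunct is false, because $I_u$ is. Otherwise
$\theta$ is false. In both cases $I$ is false.
\end{proof}

\restate{Theorem~\ref{thm:algo}}{$T$ has quantifier-free interpolation, and
$\Int$ computes the interpolants from the algorithms for the $T_i$.}

\begin{proof}
Each recursive call decreases the number of variables outside $\ux$. By
induction on this number, Lemmas~\ref{lem:sep} and~\ref{lem:step} show that
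$\Int(\ux)$ is an interpolant of $A,B$ over $\ux$. Now take $\ux$ to be the
common variables. For the existence statement, read steps 1--3 as choices.
For the effective statement, they are calls to the satisfiability, term, and
interpolation algorithms of the components, and all other operations are
syntactic.
\end{proof}

\subsection{Proofs of the theorems in Section~\ref{sec:amalg}}

By the example in Section~\ref{sec:amalg} and Proposition~\ref{prop:forth},
every $\EUF(\Omega)$ is stably infinite and equality interpolating.

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
(i)$\Rightarrow$(ii) is Proposition~\ref{prop:forth}.
(ii)$\Rightarrow$(iii) is Theorem~\ref{thm:algo} under (H2). For
(iii)$\Rightarrow$(iv), take $\Omega=\{P\}$ with $P$ a fresh unary predicate.
(iv)$\Rightarrow$(i) is Proposition~\ref{prop:back}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modular}]
The $T_i$ are equality interpolating by Proposition~\ref{prop:forth}. Apply
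Theorem~\ref{thm:algo} under (H1) to $T_1,\dots,T_k,\EUF(\{P\})$, with $P$ a
fresh unary predicate. It shows that $T_1\cup\dots\cup T_k$ satisfies
condition~(iv) of Theorem~\ref{thm:equiv}, and hence also (i) and (ii).
\end{proof}

\end{document}
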